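\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{propA}{Proposition A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Bilinear operators with exotic symbols]
{A short proof of the critical estimate for bilinear
pseudo-differential operators with exotic symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Miyachi and Tomita that
bilinear pseudo-differential operators with symbols of critical order
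in $BS^m_{\rho,\rho}$, $0\le\rho<1$, map $H^p\times H^q$ to $L^r$
for all $0<p,q\le\infty$, $1/p+1/q=1/r$, with $BMO$ as the target if
$r=\infty$. The whole range is obtained by H\"older's inequality from
a pointwise estimate for one dyadic piece of the operator and a linear
embedding of $H^p$. The proof does not use atoms, symbolic calculus,
the Calder\'on-Vaillancourt theorem, or interpolation of bilinear operators.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

This note gives a new proof of the main theorem of Miyachi-Tomita
\cite{MT-II}, including the part that is quoted there from \cite{MT-AIF}.
We first fix the terminology.

For $m\in\R$ and $0\le\rho<1$, the class $BS^m_{\rho,\rho}$ is the set of
smooth functions $\sigma$ on $(\R^n)^3$ satisfying
\[
|\partial_x^\alpha\partial_\xi^\beta\partial_\eta^\gamma\sigma(x,\xi,\eta)|
\le C_{\alpha,\beta,\gamma}
(1+|\xi|+|\eta|)^{m+\rho(|\alpha|-|\beta|-|\gamma|)}
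\]
for all multi-indices $\alpha,\beta,\gamma$.
Such a symbol acts on pairs of Schwartz functions by
\[
T_\sigma(f,g)(x)=\frac{1}{(2\pi)^{2n}}\int_{(\R^n)^2}
e^{ix\cdot(\xi+\eta)}\sigma(x,\xi,\eta)
\widehat f(\xi)\widehat g(\eta)\,d\xi d\eta .
\]
As in \cite{MT-II}, boundedness from $X\times Y$ to $Z$ refers to the
inequality $\|T_\sigma(f,g)\|_Z\le C\|f\|_X\|g\|_Y$ for
$f\in\calS\cap X$ and $g\in\calS\cap Y$.
Our $X$ and $Y$ will be Hardy spaces $H^p$, $0<p\le\infty$
(see Section \ref{section2}).

Given $0<p,q\le\infty$ and $1/r=1/p+1/q$, put
\[
m_\rho(p,q)=-(1-\rho)\,n
\max\left\{\frac12,\ \frac1p,\ \frac1q,\ 1-\frac1r,\ \frac1r-\frac12\right\}.
\]
The next result, which is quoted only as background, says that no larger
order is admissible.

\begin{propA}[{\cite[Proposition 1.1]{MT-AIF}}]
If $m>m_\rho(p,q)$, then there is a $\sigma\in BS^m_{\rho,\rho}$ for which
$T_\sigma$ is not bounded from $H^p\times H^q$ to $L^r$
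\textup{(}to $BMO$ if $r=\infty$\textup{)}.
\end{propA}

We shall prove the boundedness at the critical order itself.

\begin{thm}[{Miyachi-Tomita \cite[Theorem 1.1]{MT-II}}]\label{main}
Suppose $0\le\rho<1$, $0<p,q,r\le\infty$, $1/p+1/q=1/r$, and
$\sigma\in BS^m_{\rho,\rho}$ with $m=m_\rho(p,q)$.
Then $T_\sigma$ is bounded from $H^p\times H^q$ to $L^r$ if $r<\infty$,
and from $L^\infty\times L^\infty$ to $BMO$ if $r=\infty$.
\end{thm}

Subcritical estimates are due to Michalowski-Rule-Staubach \cite{MRS} and
B\'enyi-Bernicot-Maldonado-Naibo-Torres \cite{BBMNT}.
The critical order was reached by Miyachi-Tomita \cite{MT-IUMJ}
(for $\rho=0$), by Naibo \cite{Naibo} (for $r=\infty$ and $0<\rho<1/2$),
and then in \cite{MT-AIF} (for $r\ge1$) and \cite{MT-II} (in general).
The proof in the last two papers interpolates between the five cases
\[
(p,q)=(\infty,\infty),\quad(2,2),\quad(2,\infty),\quad
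(p_0,2),\quad(p_0,\infty),\qquad 0<p_0<1,
\]
and their symmetric counterparts. The second and third cases are linked by
symbolic calculus, and the last two are proved with atoms and the
Calder\'on-Vaillancourt theorem.

Among later works, Kato \cite{Kato-exotic} refined the cases $(2,2)$ and
$(2,\infty)$, Park-Tomita \cite{PT} obtained estimates for the sharp maximal
function, and Wang \cite{Wang} treated $BS^m_{\rho,\delta}$ with
$\delta>\rho$ by interpolation from the same five cases.
Cao-Du-Yabuta \cite{CDY} proved sparse bounds for $\rho>0$; as they point out,
those bounds alone do not recover all the critical cases.
For $\rho=0$ there is also an approach through amalgam spaces; see
Kato-Miyachi-Tomita \cite{KMT-L2,KMT-multi}, Kato \cite{Kato-multi}, and
Shida \cite{Shida}.

We replace the five cases by two estimates. The first does not involve
$p$ or $q$, and the second does not involve $\sigma$.
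To state them, take an even integer $N>n$, write $\br{x}=(1+|x|^2)^{1/2}$,
and for $j\in\N_0=\{0,1,2,\dots\}$ set
\begin{gather*}
R_j=2^{j(1-\rho)},\qquad
w_j(x)=2^{j\rho n}\br{2^{j\rho}x}^{-2N},\\
\mu_j(\xi)=\theta\big(\br{2^{-j\rho}\xi}/R_j\big),
\qquad\text{where}\quad \theta(t)=t^{1/4}(1+t)^{-N-1}.
\end{gather*}
The multiplier $\mu_j$ is a cutoff to frequencies of size $2^j$ which
vanishes nowhere, so that we may divide by it.
Our basic quantity is the $L^2$-average of $\mu_j(D)f$ at the scale
$2^{-j\rho}$:
\[
A_jf=\big(w_j*|\mu_j(D)f|^2\big)^{1/2}.
\]
We also fix a nonnegative $\chi\in C_0^\infty(\R^n)$ with integral $1$ and put
$\chi_j(x)=2^{j\rho n}\chi(2^{j\rho}x)$.
Finally, $\sigma=\sum_{j\ge0}\sigma_j$ is the usual dyadic decomposition in
$(\xi,\eta)$, recalled in Section \ref{section2}, and
\[
\kappa(p)=n\max\{1/p-1/2,\ 0\}.
\]

\begin{thm}\label{local}
Suppose $0\le\rho<1$, $m\in\R$, and $\sigma\in BS^m_{\rho,\rho}$.
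Then there is a constant $C$ such that
\[
\big|\chi_j*\big(T_{\sigma_j}(f,g)\,h\big)(x)\big|
\le C\,2^{jm}R_j^{n/2}\,A_jf(x)\,A_jg(x)\,A_jh(x)
\]
for all $j\in\N_0$, $x\in\R^n$, and $f,g,h\in\calS$.
\end{thm}

\begin{thm}\label{embedding}
Suppose $0\le\rho<1$ and $0<p\le\infty$, and let $N$ be sufficiently large
in terms of $n$ and $p$. Then there is a constant $C$ such that
\[
\bigg(\sum_{j=0}^\infty\big\|R_j^{-\kappa(p)}A_jf\big\|_{L^p}^p\bigg)^{1/p}
\le C\|f\|_{H^p}
\]
for all $f\in\calS\cap H^p$, where the left-hand side is a supremum over $j$
if $p=\infty$.
\end{thm}

These theorems fit together because, with $1/s=\max\{1-1/r,0\}$,
\begin{equation}\label{order}
m_\rho(p,q)=-(1-\rho)\Big(\frac n2+\kappa(p)+\kappa(q)+\kappa(s)\Big).
\end{equation}
Indeed, $\kappa(s)=0$ unless $p,q>2$. Hence the sum in parentheses equals
$n/r-n/2$ if $p,q\le2$, equals $n/\min\{p,q\}$ if $2$ lies between $p$ and $q$,
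and equals $n\max\{1/2,1-1/r\}$ if $p,q\ge2$, in agreement with the definition.
In view of \eqref{order}, Theorem \ref{main} will follow from H\"older's
inequality on $\N_0\times\R^n$.

Several ideas in the proofs come from earlier work.
The factor $R_j^{n/2}$, and the gain available when one of the frequencies is
small, were found in \cite{MT-AIF}.
The sum $\sum_j(A_jg)^2$ is a close relative of the function $v^2$ attached to
the $L^2$-function $g$ in \cite[Section 3]{MT-II}.
The combination of a local $L^2$ estimate with an embedding is familiar from
the works on $\rho=0$ cited above.
The integration by parts against polynomial weights in Section \ref{section3}
is in the spirit of the proofs of the Calder\'on-Vaillancourt theorem by
Hwang \cite{Hwang} and Boulkhemair \cite{Boulkhemair}.
For $p<2$, Theorem \ref{embedding} is a localized variant of the embedding of
Jawerth \cite{Jawerth}. We prove it by taking infima over dyadic cubes
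(cf.\ Vyb\'iral \cite{Vybiral}) and by using the level sets of the grand maximal
function, as in the first step of the usual construction of atoms.
What we add is that a single quantity $A_j$ controls all three functions and
is $\ell^p$-summable in $j$ for every $p$. This makes it unnecessary to
decompose $\sigma_j$ any further or to treat endpoints one by one.

Section \ref{section2} fixes the notation and states the facts about Hardy
spaces that we take for granted. Theorems \ref{local} and \ref{embedding}
occupy Sections \ref{section3} and \ref{section4}, and Theorem \ref{main} is
deduced from them in Section \ref{section5}.

\section{Preliminaries}\label{section2}

We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if also $b\lesssim a$.
The constants may depend on $n$, $\rho$, $N$, the exponents, the fixed cutoff
functions, and the symbol, but not on $j$ or on the functions being estimated.
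A cube $Q$ has center $c_Q$, side length $\ell(Q)$, measure $|Q|$, and
indicator function $\one_Q$. Our conventions for Fourier analysis are
$\calF f(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and
$\mu(D)f=\calF^{-1}[\mu\widehat f\,]$.

Choose $\psi_0\in C_0^\infty(\R^n)$ equal to $1$ for $|\xi|\le1$ and to $0$ for
$|\xi|\ge2$, and let
$\psi_k(\xi)=\psi_0(2^{-k}\xi)-\psi_0(2^{1-k}\xi)$ for $k\ge1$.
Thus $\sum_{k\ge0}\psi_k=1$, and $\psi_k$ is supported in
$\{2^{k-1}\le|\xi|\le2^{k+1}\}$ for $k\ge1$.
With $\{\Psi_j\}$ denoting the same construction on $\R^{2n}$, we put
$\sigma_j(x,\xi,\eta)=\sigma(x,\xi,\eta)\Psi_j(\xi,\eta)$.
If $\sigma\in BS^m_{\rho,\rho}$, then
\begin{equation}\label{sigmaj}
|\partial_x^\alpha\partial_\xi^\beta\partial_\eta^\gamma\sigma_j(x,\xi,\eta)|
\lesssim2^{jm}2^{j\rho(|\alpha|-|\beta|-|\gamma|)} .
\end{equation}

The function $\theta$ and its reciprocal satisfy
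$|(d/dt)^k\theta(t)^{\pm1}|\lesssim t^{-k}\theta(t)^{\pm1}$ for $t>0$.
Since $\mu_j(\xi)=\theta\big(2^{-j}(2^{2j\rho}+|\xi|^2)^{1/2}\big)$,
the chain rule gives
\begin{equation}\label{muj}
\big|\partial_\xi^\alpha\big[\mu_j(\xi)^{\pm1}\big]\big|
\lesssim\mu_j(\xi)^{\pm1}\,(2^{j\rho}+|\xi|)^{-|\alpha|}.
\end{equation}

For $\phi\in\calS$ and $t>0$, let $\phi_t(x)=t^{-n}\phi(x/t)$.
The Hardy space $H^p$, $0<p\le\infty$, is defined by the quasi-norm
$\|f\|_{H^p}=\|\sup_{t>0}|\phi_t*f|\|_{L^p}$, where $\phi$ is a fixed Schwartz
function with nonzero integral. It coincides with $L^p$ when $p>1$.
The seminorm of $BMO$ is $\sup_Q|Q|^{-1}\int_Q|f-f_Q|$, where $f_Q$ is the mean
of $f$ over $Q$. For $r=\infty$ only, we shall use that $BMO$ is the dual of
$H^1$, that $H^1\hookrightarrow L^1$, and that $\calS\cap H^1$ is dense in $H^1$
(see \cite[Chapters III and IV]{Stein}).

The grand maximal function of order $N$ is
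\[
f^*(x)=\sup_{t>0}\ \sup_{\|\phi\|_{(N)}\le1}|\phi_t*f(x)|,
\qquad
\|\phi\|_{(N)}=\max_{|\alpha|\le N}\ \sup_{x}\,\br{x}^N|\partial^\alpha\phi(x)|,
\]
where $\phi$ ranges over $\calS$. We need the following classical theorem.

\begin{thmB}[{Fefferman-Stein \cite{FS}; see \cite[Chapter III, \S1]{Stein}}]
If $0<p<\infty$ and $N$ is sufficiently large in terms of $n$ and $p$, then
$\|f^*\|_{L^p}\lesssim\|f\|_{H^p}$ for all $f\in H^p$.
\end{thmB}

Applying the definition of $f^*(y)$ to the translate $\phi(\cdot+(x-y)/t)$,
we also have
\begin{equation}\label{shift}
|\phi_t*f(x)|\lesssim\br{(x-y)/t}^N\,\|\phi\|_{(N)}\,f^*(y),
\qquad x,y\in\R^n,\ t>0.
\end{equation}

\section{Proof of Theorem \ref{local}}\label{section3}

Fix $j$ and the point $x_0$ at which the estimate is to be proved, and write
$R=R_j$. We begin by rescaling. Let $f_1,f_2,f_3$ be the functions $f,g,h$
composed with the map $x\mapsto x_0+2^{-j\rho}x$, and set
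\begin{gather*}
\tau(x,\xi_1,\xi_2)=2^{-jm}\chi(-x)\,
\sigma_j(x_0+2^{-j\rho}x,\,2^{j\rho}\xi_1,\,2^{j\rho}\xi_2),\\
\mu(\xi)=\mu_j(2^{j\rho}\xi)=\theta(\br{\xi}/R),\qquad
u_\nu(x)=\br{x}^{-N}\mu(D)f_\nu(x),\quad\nu=1,2,3.
\end{gather*}
By a change of variables, the $L^2$-norms of $u_1,u_2,u_3$ are exactly
$A_jf(x_0)$, $A_jg(x_0)$, $A_jh(x_0)$, and
\[
\chi_j*\big(T_{\sigma_j}(f,g)h\big)(x_0)=2^{jm}\Lambda,
\qquad
\Lambda=\int_{\R^n}T_\tau(f_1,f_2)(x)f_3(x)\,dx .
\]
So we have to prove
\begin{equation}\label{goal}
|\Lambda|\lesssim R^{n/2}\|u_1\|_{L^2}\|u_2\|_{L^2}\|u_3\|_{L^2}.
\end{equation}

Throughout the proof, $z$ stands for $\xi_1+\xi_2+\xi_3$.
Fourier inversion for $f_3$ gives
\[
\Lambda=\int_{(\R^n)^3}K(\xi_1,\xi_2,\xi_3)
\prod_{\nu=1}^3\widehat{f_\nu}(\xi_\nu)\,d\xi_1d\xi_2d\xi_3
\]
with
\[
K(\xi_1,\xi_2,\xi_3)=\frac1{(2\pi)^{3n}}\int_{\R^n}
e^{ix\cdot z}\tau(x,\xi_1,\xi_2)\,dx .
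\]
By the support condition on $\Psi_j$ (and since $R=1$ when $j=0$), the kernel
$K$ is supported in
\[
E=\big\{(\xi_1,\xi_2,\xi_3)\,:\,
R/3\le\max\{\br{\xi_1},\br{\xi_2}\}\le3R\big\}.
\]
By \eqref{sigmaj}, each derivative of $\tau$ is bounded uniformly in $j$ and
$x_0$, and $\tau$ vanishes for $x$ outside a fixed compact set.
Integration by parts in $x$ therefore gives
$|\partial^\alpha K|\lesssim\br{z}^{-L}$ for every multi-index $\alpha$ and
every $L>0$.

By the definition of $u_\nu$, we have
$\widehat{f_\nu}=\mu^{-1}(1-\Delta)^{N/2}\widehat{u_\nu}$, and
$(1-\Delta)^{N/2}$ is a differential operator because $N$ is even.
Since $K$ and the $u_\nu$ are Schwartz functions, we may integrate by parts in
$\xi_1,\xi_2,\xi_3$ to obtain
\begin{equation}\label{parts}
\Lambda=\int_{(\R^n)^3}\widetilde K(\xi_1,\xi_2,\xi_3)
\prod_{\nu=1}^3\widehat{u_\nu}(\xi_\nu)\,d\xi_1d\xi_2d\xi_3,
\end{equation}
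where
\[
\widetilde K=\bigg(\prod_{\nu=1}^3(1-\Delta_{\xi_\nu})^{N/2}\bigg)
\frac{K}{\mu(\xi_1)\mu(\xi_2)\mu(\xi_3)} .
\]
By \eqref{muj}, $|\partial^\alpha(1/\mu)|\lesssim1/\mu$. Hence, if
$t_1\le t_2\le t_3$ are the numbers $\br{\xi_\nu}/R$ arranged in increasing
order, then
\begin{equation}\label{Ktilde}
|\widetilde K|\lesssim
\frac{\br{z}^{-L}\,\one_E}{\theta(t_1)\theta(t_2)\theta(t_3)} .
\end{equation}

Only the smallest frequency matters in this bound. Indeed, on $E$ we have
$t_2\le3$ and $t_3\ge1/3$. Each $\xi_\nu$ is $z$ minus the other two, so that
$Rt_3\le\br{z}+2Rt_2$; as $Rt_2\ge1$, this gives $t_3\le3\br{z}t_2$. Thus
\[
t_1\le3,\qquad(9\br{z})^{-1}\le t_2\le t_3\le9\br{z}\qquad\text{on }E.
\]
It follows that $1/\theta(t_1)\lesssim t_1^{-1/4}$ and that $1/\theta(t_2)$ and
$1/\theta(t_3)$ are $\lesssim\br{z}^{N+1}$.
Taking $L=2N+n+3$ in \eqref{Ktilde}, we arrive at
\[
|\widetilde K|\lesssim\br{z}^{-n-1}\sum_{\nu=1}^3v(\xi_\nu),
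\qquad
v(\xi)=(R/|\xi|)^{1/4}\,\one_{\{|\xi|\le3R\}},
\]
and here $\|v\|_{L^2}\approx R^{n/2}$.

We insert this into \eqref{parts}. By symmetry it is enough to consider the
term containing $v(\xi_1)$. Using $z$ as a variable in place of $\xi_3$, and
applying Schwarz's inequality first in $\xi_2$ and then in $\xi_1$, we get
\begin{align*}
&\int_{(\R^n)^3}\br{z}^{-n-1}v(\xi_1)
\big|\widehat{u_1}(\xi_1)\,\widehat{u_2}(\xi_2)\,
\widehat{u_3}(z-\xi_1-\xi_2)\big|\,d\xi_2d\xi_1dz\\
&\qquad\lesssim\|v\|_{L^2}
\|\widehat{u_1}\|_{L^2}\|\widehat{u_2}\|_{L^2}\|\widehat{u_3}\|_{L^2}.
\end{align*}
Now \eqref{goal} follows from Plancherel's theorem. \qed

\section{Proof of Theorem \ref{embedding}}\label{section4}

We first check that $\mu_j$ has the usual properties of a Littlewood-Paley
cutoff.

\begin{lem}\label{cutoff}
We have $\sum_{j\ge0}\mu_j(\xi)^2\lesssim1$ and
$\|\calF^{-1}\mu_j\|_{L^1}\lesssim1$. Moreover, for $f\in\calS$ and every cube
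$I$ with $\ell(I)=2^{-j}$,
\begin{equation}\label{supinf}
\sup_I|\mu_j(D)f|\lesssim\inf_If^* .
\end{equation}
\end{lem}

\begin{proof}
On $\supp\psi_k$ we have $\br{2^{-j\rho}\xi}/R_j\approx R_j^{-1}+2^{k-j}$,
which is $\lesssim2^{(1-\rho)(k-j)}$ if $k\le j$ and $\approx2^{k-j}$ if $k>j$.
Hence $\mu_j\lesssim c_{k-j}$ on $\supp\psi_k$, where
\[
c_l=2^{l(1-\rho)/4}\quad(l\le0),\qquad c_l=2^{-l(N+3/4)}\quad(l>0).
\]
Since $\rho<1$, we have $\sum_{l\in\Z}c_l(1+2^l)^N<\infty$.
Every $\xi$ lies in some $\supp\psi_k$, so the first assertion follows.

The function $(\mu_j\psi_k)(2^k\,\cdot)$ is supported in $\{|\xi|\le2\}$, and
by \eqref{muj} each of its derivatives is $O(c_{k-j})$. Therefore
$\calF^{-1}[\mu_j\psi_k]=(\phi^{j,k})_{2^{-k}}$ with
$\|\phi^{j,k}\|_{(N)}\lesssim c_{k-j}$.
As $N>n$, summation over $k$ gives the second assertion.
Finally, for $x,y\in I$, it follows from \eqref{shift} that
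\[
|\mu_j(D)f(x)|\lesssim\sum_{k\ge0}c_{k-j}(1+2^{k-j})^Nf^*(y)
\lesssim f^*(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding} for $2\le p\le\infty$]
Since $\|w_j\|_{L^1}\approx1$, Young's inequality in $L^{p/2}$ gives
$\|A_jf\|_{L^p}\lesssim\|\mu_j(D)f\|_{L^p}$.
By the first two assertions of Lemma \ref{cutoff}, the linear map
$f\mapsto\{\mu_j(D)f\}_{j\ge0}$ is bounded from $L^p(\R^n)$ to
$L^p(\N_0\times\R^n)$ for $p=2$ and for $p=\infty$.
The Riesz-Thorin theorem gives the exponents in between.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding} for $0<p<2$]
Let $N$ be so large that $Np>n$ and Theorem B applies, and write
$a=p\kappa(p)=n(1-p/2)>0$. For $k\in\Z$ the set $\Omega_k=\{f^*>2^k\}$ has
finite measure. Let $\calQ_k$ be the family of maximal dyadic cubes contained
in it; these cubes are disjoint.

Let $I$ be a dyadic cube with $\ell(I)=2^{-j}$.
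If $\inf_If^*=0$, then $\mu_j(D)f$ vanishes on $I$ by \eqref{supinf}.
Otherwise $2^k<\inf_If^*\le2^{k+1}$ for some $k$. In that case $I$ is contained
in some $Q\in\calQ_k$, and $|\mu_j(D)f|\lesssim2^k$ on $I$. Thus
\[
|\mu_j(D)f|^2\lesssim\sum_{k\in\Z}2^{2k}
\sum_{Q\in\calQ_k,\ 2^j\ell(Q)\ge1}\one_Q .
\]
Convolving with $w_j$ and using $p/2<1$, we obtain
\begin{equation}\label{layers}
\|A_jf\|_{L^p}^p\lesssim\sum_{k\in\Z}2^{kp}
\sum_{Q\in\calQ_k,\ 2^j\ell(Q)\ge1}\int_{\R^n}(w_j*\one_Q)^{p/2}\,dx .
\end{equation}

With $b=\max\{\ell(Q),2^{-j\rho}\}$, we have
\[
w_j*\one_Q(x)\lesssim|Q|\,b^{-n}\br{(x-c_Q)/b}^{-2N}.
\]
For $|x-c_Q|\le\sqrt n\,b$ this is the trivial bound
$w_j*\one_Q\lesssim\min\{1,2^{j\rho n}|Q|\}$. For the other $x$ it holds because
$w_j(x-y)\lesssim b^{2N-n}|x-c_Q|^{-2N}$ for all $y\in Q$.
Since $Np>n$, integration gives
\[
R_j^{-a}\int_{\R^n}(w_j*\one_Q)^{p/2}\,dx
\lesssim|Q|\Big(\frac{b}{R_j\ell(Q)}\Big)^{a}
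=|Q|\max\big\{R_j^{-a},\ (2^j\ell(Q))^{-a}\big\}.
\]
As $j$ runs over the integers with $j\ge0$ and $2^j\ell(Q)\ge1$, both entries of
the maximum are at most $1$ and decrease geometrically, the first because
$\rho<1$. The sum of the right-hand side over these $j$ is thus $\lesssim|Q|$.
By \eqref{layers} and Theorem B,
\[
\sum_{j\ge0}R_j^{-a}\|A_jf\|_{L^p}^p
\lesssim\sum_{k\in\Z}2^{kp}|\Omega_k|
\approx\|f^*\|_{L^p}^p\lesssim\|f\|_{H^p}^p .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section5}

Let $1/s=\max\{1-1/r,0\}$, and choose $N$ so that Theorem \ref{embedding} holds
for the three exponents $p,q,s$.
For $f\in\calS\cap H^p$, $g\in\calS\cap H^q$, and $h\in\calS\cap H^s$, put
\[
F_j=R_j^{-\kappa(p)}A_jf,\qquad
G_j=R_j^{-\kappa(q)}A_jg,\qquad
H_j=R_j^{-\kappa(s)}A_jh .
\]
By \eqref{order}, Theorem \ref{local} reads
\begin{equation}\label{product}
\big|\chi_j*\big(T_{\sigma_j}(f,g)\,h\big)(x)\big|
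\lesssim F_j(x)G_j(x)H_j(x).
\end{equation}
Since $\sigma$ is bounded, $T_\sigma(f,g)$ is a bounded function and
$\sum_jT_{\sigma_j}(f,g)$ converges to it uniformly.

Suppose first that $r\ge1$, so that $1/p+1/q+1/s=1$.
We integrate \eqref{product} in $x$, recalling that $\int\chi_j=1$, and sum
over $j$. H\"older's inequality on $\N_0\times\R^n$ and
Theorem \ref{embedding} then give
\[
\bigg|\int_{\R^n}T_\sigma(f,g)\,h\,dx\bigg|
\lesssim\sum_{j\ge0}\int_{\R^n}F_jG_jH_j\,dx
\lesssim\|f\|_{H^p}\|g\|_{H^q}\|h\|_{H^s}.
\]
By duality this is the $L^r$ estimate if $r<\infty$, since then $H^s=L^s$, and
it is the $BMO$ estimate if $r=\infty$, since then $s=1$.

Suppose next that $r<1$, so that $s=\infty$ and $H_j\lesssim\|h\|_{L^\infty}$.
For fixed $j$ and $x$, taking the supremum in \eqref{product} over
$h\in C_0^\infty$ with $|h|\le1$ gives
$\chi_j*|T_{\sigma_j}(f,g)|\lesssim F_jG_j$.
By Jensen's inequality,
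\[
\chi_j*|T_{\sigma_j}(f,g)|^r
\le\big(\chi_j*|T_{\sigma_j}(f,g)|\big)^r\lesssim(F_jG_j)^r .
\]
We again integrate in $x$, sum over $j$, and apply H\"older's inequality and
Theorem \ref{embedding}:
\[
\|T_\sigma(f,g)\|_{L^r}^r
\le\sum_{j\ge0}\|T_{\sigma_j}(f,g)\|_{L^r}^r
\lesssim\sum_{j\ge0}\int_{\R^n}(F_jG_j)^r\,dx
\lesssim\|f\|_{H^p}^r\|g\|_{H^q}^r .
\]
This proves Theorem \ref{main}. \qed

\end{document}
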